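\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Qhat}{\widehat{\Q}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
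\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{enumalph}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\begin{document}

\title[Hecke fields and endomorphism algebras]{On the Hecke fields and endomorphism algebras of weight two newforms over totally real and CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which combinations of Hecke field, inner twists and quaternion algebra arise from modular abelian varieties without CM, as the base field ranges over all totally real fields or all CM fields. Every totally real or CM field is the Hecke field of a Hilbert newform of weight~$2$, and every totally indefinite quaternion algebra occurs. Over totally real fields some combinations are excluded by an explicit obstruction coming from complex conjugation, and we prove that there is no other.
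\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Eichler and Shimura associate to a weight $2$ newform $f$ over $\Q$ an abelian variety whose endomorphism algebra over $\Q$ is the Hecke field $E$ of $f$. Suppose that $f$ has no complex multiplication (CM). By work of Ribet \cite{Rib80} and Momose \cite{Mom}, the endomorphism algebra over $\Q^\al$ is then central simple over a totally real field $F\subseteq E$, the fixed field of the inner twists of $f$. It is Brauer equivalent to a totally indefinite quaternion algebra $D$ over $F$. Much is known about how to compute $D$ from $f$: see Quer \cite{Que} and Ghate--Gonz\'alez-Jim\'enez--Quer \cite{GGQ}.

The inverse problem is less well understood. Which number fields are Hecke fields, which quaternion algebras act on modular abelian varieties, and which of these can occur together? Over $\Q$, restrictions were found by Bruin--Flynn--Gonz\'alez--Rotger \cite{BFGR} and Rotger \cite{Rot} when $E$ is a totally real quadratic extension of $F$. A conjecture attributed to Coleman (see \cite{BFGR}) predicts that only finitely many algebras occur in each dimension when the degree of the base field is bounded. A general existence theorem can therefore be expected only if the base field is allowed to vary. In this paper we solve the problem in that form, both for totally real and for CM base fields.

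Let $K$ be a totally real field or a (totally imaginary) CM field. By a \emph{newform} over $K$ we mean a cuspidal newform $f$ on $\GL_2$ over $K$ of parallel weight $2$. Write $\varepsilon$ for its character, $a_\p$ for its Hecke eigenvalues, and $E_f\subset\C$ for the field they generate. We say that an abelian variety $A$ over $K$ is \emph{attached} to $f$ if, for some $r\in\{1,2\}$:
\begin{itemize}
\item $\End(A)_\Q$ is a central simple $E_f$-algebra of degree $r$, and $\dim A=r[E_f:\Q]$;
\item for each prime $\ell$ and each $\tau\colon E_f\hookrightarrow\Q_\ell^\al$, the $\tau$-component of $V_\ell A\otimes\Q_\ell^\al$ is $\rho_\tau^{\oplus r}$, where $\rho_\tau(\Frob_\p)$ has characteristic polynomial $\tau(x^2-a_\p x+\varepsilon(\p)\Nm\p)$ for all \emph{good} primes $\p\nmid\ell$.
\end{itemize}
Here the good primes are those outside some finite set containing the divisors of the level and the primes of bad reduction. The case $r=2$ is needed when $K$ has no real place, as in the conjecture of Taylor \cite[Conjecture 3]{Tay95}.

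For such an $f$ without CM, and with $\p$ running over the good primes, put
\[
F_f=\Q\bigl(a_\p^2/\varepsilon(\p)\bigr)_\p,\qquad
S_f=\langle F_f^\times,\ a_\p : a_\p\ne0\rangle\subseteq E_f^\times .
\]
The group $S_f$ generates $E_f$, so it refines the extension $E_f\supseteq F_f$ described by the inner twists. Let $D_f$ be the quaternion algebra over $F_f$ that is Brauer equivalent to $\End(A^\al)_\Q$. We say that the triple $(F_f,S_f,D_f)$ \emph{occurs over $K$}.

Call a triple $(F,S,D)$ \emph{admissible} if
\begin{itemize}
\item $F\subset\R$ is a totally real number field;
\item $S\subset\C^\times$ is a group containing $F^\times$ with finite index, and $a\bar a$ is a totally positive element of $F$ for every $a\in S$;
\item $D$ is a totally indefinite quaternion algebra over $F$, possibly split.
\end{itemize}
Each $a\in S$ is then $\sqrt{a\bar a}$ times a root of unity, so $F(S)$ is totally real or CM. Let $\Sigma(S)$ be the finite set of primes $v$ of $F$ such that $\ord_v(a\bar a)$ is odd for some $a\in S$.

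\begin{theoremA}
Consider a triple $(F,S,D)$.
\begin{enumalph}
\item It occurs over some CM field if and only if it is admissible.
\item It occurs over some totally real field if and only if it is admissible and there is an element $b\in S\cap\R$ such that
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item the field $F(b)$, of degree at most $2$ over $F$, splits $D$; and
\item no prime $v\in\Sigma(S)$ with $v\nmid 2\disc D$ is inert in $F(b)$.
\end{enumerate}
\item In both cases the base field can be chosen linearly disjoint from any given number field. If $D$ is a division algebra, the newform can moreover be chosen of level one.
\end{enumalph}
\end{theoremA}

When $b\in F$, condition (R1) says that $D$ is split and (R2) is empty. Forgetting part of the data gives the following answers to the questions above. We write $E^+$ for the maximal totally real subfield of $E$.

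\begin{corollaryB}\leavevmode
\begin{enumalph}
\item Every totally real or CM field is the Hecke field of a Hilbert newform of parallel weight $2$ without CM.
\item Every totally indefinite quaternion algebra over a totally real field is $D_f$ for such a Hilbert newform $f$.
\item Let $B$ be a quaternion algebra over a totally real or CM field $E$. Then $B\simeq\End(A)_\Q$ for an abelian variety $A$ attached to a newform without CM over a CM field if and only if $B\simeq D\otimes_{E^+}E$ for a totally indefinite quaternion algebra $D$ over $E^+$.
\end{enumalph}
\end{corollaryB}

The necessity of admissibility is essentially the theory of Ribet \cite{Rib04} and Pyle \cite{Pyl}, extended to other base fields by Guitart \cite{Gui} and Nekov\'a\v{r} \cite[Appendix B]{Nek}. For existence we apply a theorem of Moret-Bailly to a twisted moduli space, as Taylor \cite{Tay02} does in proving potential modularity. In the simplest case, with $S=F^\times$ and $D$ split, the result is a direct consequence of that method. Atkin--Lehner quotients are used to study modular endomorphism algebras in \cite{BFGR,Rot}, and (R1)--(R2) are akin to the conditions of Ogg \cite{Ogg} for real points on such quotients of Shimura curves. Our contribution is the exact criterion for arbitrary $F$, $S$ and $D$. The proof gives no bound on the degree of the base field, and it does not decide which triples occur over $\Q$.

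\subsection*{Contents}

Sections~\ref{sec:invariants} and~\ref{sec:real} prove the necessity of the conditions in Theorem~A. In Section~\ref{sec:lattice} we use (R1)--(R2) to build a polarized lattice, and in Section~\ref{sec:moduli} we obtain from it a geometrically connected moduli space over $\Q$ with a real point. The Hilbert newforms are produced in Section~\ref{sec:existence} and the forms over CM fields in Section~\ref{sec:basechange}. Section~\ref{sec:examples} contains the proof of Corollary~B and some examples.

\section{The invariants of a newform}\label{sec:invariants}

We view number fields inside $\Q^\al\subset\C$. Write $\Gal_K$ for the absolute Galois group of $K$ and $\chi\colon\Gal_K\to\Zhat^\times$ for the cyclotomic character. Put $\Qhat=\Zhat\otimes\Q$; a hat on a lattice or a $\Q$-vector space denotes its tensor product with $\Zhat$. The standard involution of a quaternion algebra $D$ is $g\mapsto g^\dagger$, and $D^1$ is the group of elements of reduced norm $1$. We freely use the theorem of Faltings \cite{Fal}: for an abelian variety $A$ over a number field, $V_\ell A$ is semisimple with commutant $\End(A)\otimes\Q_\ell$.

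Let $A$ be attached to a newform $f$ over $K$ without CM. Put
\[
E=E_f,\qquad B=\End(A)_\Q,\qquad X=\End(A^\al)_\Q,\qquad V=H_1(A(\C),\Q),
\]
and let $\rho$ be the representation of $\Gal_K$ on $\Vhat$. Let $F$ be the centre of $X$ and let $D=\End_X(V)$.

Each $\rho_\tau$ is irreducible by Faltings. Its Hodge--Tate weights lie in $\{0,1\}$ and its determinant is $\varepsilon\chi$, so the weights are distinct. Since $f$ has no CM, $\rho_\tau$ is not induced. By Clifford theory it therefore remains irreducible on every open subgroup.

\begin{proposition}\label{prop:structure}\leavevmode
\begin{enumalph}
\item The algebra $X$ is simple, $F\subseteq E$, and $D$ is a quaternion algebra over $F$. The algebras $X$ and $B$ are Brauer equivalent to $D$ and $D\otimes_FE$ respectively.
\item There is a homomorphism $\beta\colon\Gal_K\to E^\times/F^\times$, with finite image $S/F^\times$, such that $\sigma(x)=\beta(\sigma)x\beta(\sigma)^{-1}$ for $x\in X$. We have $E=F(S)$.
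\item If $a\in S$ represents $\beta(\sigma)$, then
\begin{equation}\label{eq:shape}
\rho(\sigma)=ag,\qquad g\in\Dhat^\times,\qquad a\bar a\nrd(g)=\chi(\sigma).
\end{equation}
\item The triple $(F,S,D)$ is admissible and equals $(F_f,S_f,D_f)$.
\end{enumalph}
\end{proposition}

\begin{proof}
Because the $\rho_\tau$ are irreducible on open subgroups, the centralizer of $E$ in $X$ has dimension at most $r^2$ over $E$. It contains $B$, so it equals $B$. Hence $F\subseteq E$, and the semisimple algebra $X$ is simple. By the double centralizer theorem, the centralizer of $B$ in $X$ is $E$, the degree of $X$ over $F$ is $r[E:F]$, and $B$ is Brauer equivalent to $X\otimes_FE$. Now $X\otimes_FD=\End_F(V)$ and $\dim_FV=2r[E:F]$, so $D$ has degree $2$. This proves (a).

The group $\Gal_K$ acts on $X$ through a finite quotient, with fixed algebra $B$. By Skolem--Noether, $\sigma$ acts as conjugation by an element centralizing $B$, that is, by an element of $E^\times$, unique modulo $F^\times$. The centralizer of $F(S)$ in $X$ is $B$, so $F(S)=E$. This proves (b).

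For $x\in X$ we have $\sigma(x)=\rho(\sigma)x\rho(\sigma)^{-1}$. Thus $g=a^{-1}\rho(\sigma)$ commutes with $X$ and lies in $\Dhat^\times$. The matrix $\rho_\tau(\sigma)$ is the image of $ag$ in $(D\otimes_FE)\otimes_{E,\tau}\Q_\ell^\al$, so
\begin{equation}\label{eq:trdet}
\tr\rho_\tau(\sigma)=\tau(a\trd g),\qquad a^2\nrd(g)=\varepsilon(\sigma)\chi(\sigma).
\end{equation}
Choose a polarization of $A$ over $K$, with Riemann form $\psi$ and adjoint involution $*$ on $\End_\Q(V)$. This involution preserves $X$, $B$, $D$ and $E$. On $E$ it is a positive involution, hence complex conjugation in every embedding. Also $\rho(\sigma)^*\rho(\sigma)=\chi(\sigma)$.

Let $U$ be any open subgroup on which $\beta$ and $\varepsilon$ are trivial. For $\sigma\in U$ we may take $a=1$, and then $g^*g=\chi(\sigma)=g^\dagger g$, so $g^*=g^\dagger$. By Faltings,
\begin{equation}\label{eq:span}
\text{the $\ell$-components of the $\rho(\sigma)$, for $\sigma\in U$, span $D\otimes\Q_\ell$ over $\Q_\ell$.}
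\end{equation}
Hence $*$ agrees with $\dagger$ on $D$. In particular it is trivial on $F$, so $F$ is totally real. For general $\sigma$, the identity $\rho(\sigma)^*\rho(\sigma)=\chi(\sigma)$ now gives (c). It also shows that $a\bar a\in E\cap\widehat F=F$, and $a\bar a$ is totally positive.

The complex structure $J$ on $V\otimes\R$ lies in $D\otimes\R$, and $\psi(x,Jx)>0$ for $x\neq0$. Suppose $D$ is ramified at a real place $w$. Then some $u\in D_w$ of reduced norm $1$ anticommutes with $J_w$. For nonzero $x\in V_w$ we get $\psi(ux,Jux)=-\psi(x,Jx)<0$, which is impossible. So $(F,S,D)$ is admissible.

It remains to identify $F$ and $S$. Take $\sigma=\Frob_\p$ with $\p\nmid\ell$ good. By \eqref{eq:trdet}, the $\ell$-component of $\trd g$ is $a_\p/a$, which therefore lies in $E\cap(F\otimes\Q_\ell)=F$. Comparing \eqref{eq:shape} with \eqref{eq:trdet} gives $\varepsilon(\p)=a/\bar a$. Consequently
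\begin{equation}\label{eq:ap}
a_\p\in aF,\qquad a_\p^2/\varepsilon(\p)\in F,
\end{equation}
and so $F_f\subseteq F$. Suppose that $\tau,\tau'\colon E\hookrightarrow\Q_\ell^\al$ agree on $F_f$. By Chebotarev, $(\tr\rho_\tau)^2=(\tr\rho_{\tau'})^2$ on $U$. Both traces are close to $2$ near the identity, so they are equal after shrinking $U$. By \eqref{eq:span}, the embeddings $\tau$ and $\tau'$ agree on $F$. Thus $F_f=F$.

Finally, \eqref{eq:span} shows that the trace does not vanish identically on any coset of $\ker\beta$. By Chebotarev and \eqref{eq:ap}, every class in $S/F^\times$ contains a nonzero $a_\p$, and every nonzero $a_\p$ lies in $S$. So $S_f=S$.
\end{proof}

In particular, the invariants do not depend on the finite set of primes that was discarded.

\section{An obstruction at the real places}\label{sec:real}

We keep the notation of Section~\ref{sec:invariants}. Recall that an element of $\GL_2(F_v)$ moves each vertex of the Bruhat--Tits tree by a distance whose parity is that of the valuation of its determinant.

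\begin{proposition}\label{prop:real}
Suppose that $K\subset\R$, and let $b\in S$ represent the image of complex conjugation under $\beta$. Then $b$ is real and satisfies \textup{(R1)} and \textup{(R2)}.
\end{proposition}

\begin{proof}
Complex conjugation acts on $\Vhat$ through an involution $c$ of $V$ that anticommutes with $J$. By \eqref{eq:shape}, we have $c=bj$ with $j\in D^\times$ and $b\bar b\nrd(j)=-1$. Since $b$ commutes with $J$, the element $j$ anticommutes with $J$. Therefore $\trd j=0$ and $b\bar b\,j^2=1$. On the other hand, $c^2=1$ gives $b^2j^2=1$. Hence $b=\bar b$. The algebra $D$ contains an element of trace zero with square $b^{-2}$, so $F(b)$ splits $D$.

Let $v\in\Sigma(S)$ with $v\nmid2\disc D$. Sending $\sigma$ to the class of $g_v$ defines a continuous homomorphism $\Gal_K\to\PGL_2(F_v)$. Its image is compact, so it stabilizes a vertex or an edge of the tree. By \eqref{eq:shape}, some $\nrd(g_v)$ has odd valuation. The image therefore fixes no vertex, and so stabilizes an edge.

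Suppose that $v$ is inert in $F(b)$. After scaling $j$ by an element of $F_v^\times$, we may assume that $j^2$ is a unit which is not a square modulo $v$. Then $j$ moves vertices by even distances, so it fixes both ends of the edge. Thus $j$ preserves a lattice in $F_v^2$ and a line in its reduction modulo $v$. This is impossible, as $j$ has no eigenvalue in the residue field.
\end{proof}

\section{A lattice with extra symmetries}\label{sec:lattice}

We turn to existence. From here to the end of Section~\ref{sec:existence}, fix an admissible triple $(F,S,D)$ and an element $b\in S\cap\R$ satisfying (R1) and (R2). Put $E=F(S)$.

By (R1) there is $j\in D$ with $\trd j=0$ and $j^2=b^{-2}$. At each real place of $F$, the element $j$ is conjugate to a diagonal matrix of trace zero. We may therefore choose $J\in D\otimes\R$ with
\[
J^2=-1,\qquad Jj=-jJ .
\]
Then $\trd J=0$ and $\nrd J=1$.

The field $E^+$ contains $F(b)$, so we can fix an isomorphism $D\otimes_FE^+\simeq\M_2(E^+)$. Put
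\[
V=E^2,\qquad X=\End_D(V).
\]
Then $X$ is central simple over $F$ of degree $[E:F]$ and is Brauer equivalent to $D$. It contains $E$ as a self-centralizing subfield, and $\End_X(V)=D$.

For $\kappa\in(E^+)^\times$, define a nondegenerate alternating form on $V$ by
\[
\psi(x,y)=\Tr_{E|\Q}\bigl(\kappa\det(x,\bar y)\bigr).
\]
Its adjoint involution $*$ is complex conjugation on $E$ and $\dagger$ on $D$, and hence it preserves $X$. At each real place of $E^+$, the quadratic form $\det(x,Jx)$ on $\R^2$ is definite, since $J$ has no real eigenvector. We choose the signs of $\kappa$ so that $\psi(x,Jx)>0$ for all nonzero $x\in V\otimes\R$.

Let $\calH$ be the set of complex structures on $V\otimes\R$ that commute with $X$ and for which $\psi$ is a Riemann form. Such a structure lies in $D\otimes\R$ and has square $-1$. At each real place it is conjugate to $J$ or $-J$ under $\SL_2(\R)$, and positivity forces the sign to be $+$. So $\calH$ is a product of upper half-planes, and in particular it is connected.

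Condition (R2) is used in the next proposition.

\begin{proposition}\label{prop:lattice}
There is a lattice $\Lambda\subset V$ with the following two properties.
\begin{enumalph}
\item For every $a\in S$ and $u\in\Zhat^\times$, there is $g\in\Dhat^\times$ with $a\bar a\nrd(g)=u$ and $ag\Lhat=\Lhat$.
\item The involution $c=bj$ preserves $\Lambda$.
\end{enumalph}
\end{proposition}

\begin{proof}
For each prime $v$ of $F$ we choose a subgroup $N_v\subseteq D_v^\times$ that contains $F_v^\times$ and $j$ and is compact modulo $F_v^\times$. We also require $\nrd(N_v)$ to contain all units and all $a\bar a$ with $a\in S$. There are three cases.

If $v\mid\disc D$, take $N_v=D_v^\times$.

If $v\nmid\disc D$ and $v\notin\Sigma(S)$, then $j^2$ has even valuation. A scalar multiple of $j$ is then a unit of some maximal order $R_v$, and we take $N_v=F_v^\times R_v^\times$. Its reduced norms are the elements of even valuation. For almost all $v$, we take $R_v$ to be the completion of one fixed maximal order of $D$.

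If $v\nmid\disc D$ and $v\in\Sigma(S)$, we claim that $j$ stabilizes an edge of the tree. When $\ord_v(j^2)$ is odd, $j$ acts as an involution moving any vertex $x$ by an odd distance. It therefore reverses the middle edge of the path from $x$ to $jx$. When $\ord_v(j^2)$ is even, scale $j$ so that $j^2$ is a unit; then $j$ preserves a lattice in $F_v^2$. The unit $j^2$ is a square modulo $v$. This follows from (R2) if $v\nmid2$, and it is automatic if $v\mid2$. So $j$ has an eigenline modulo $v$ and fixes an edge, as claimed. Take $N_v$ to be the setwise stabilizer of the edge. It is the normalizer of an Iwahori subgroup, and $\nrd(N_v)=F_v^\times$.

Let $N$ be the group of $g\in\Dhat^\times$ with $g_v\in N_v$ for all $v$. Define a subgroup of $\GL(\Vhat)$ by
\[
\calK=\{ag: a\in S,\ g\in N,\ a\bar a\nrd(g)\in\Zhat^\times\}.
\]
Its subgroup $\{g\in N:\nrd(g)\in\Zhat^\times\}$ is compact and has index at most $[S:F^\times]$. So $\calK$ is compact, and it preserves $\Lhat$ for some lattice $\Lambda\subset V$. Property (a) follows from the condition on $\nrd(N_v)$. Property (b) holds because $j\in N$ and $b^2\nrd(j)=-1$, so that $c\in\calK$.
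\end{proof}

Multiplying $\kappa$ by a positive integer, we assume that $\psi$ is integral on $\Lambda$. Put
\[
\calO=\{x\in X: x\Lambda\subseteq\Lambda,\ x^*\Lambda\subseteq\Lambda\},
\]
an order in $X$ stable under $*$. For $a\in S$, let $\theta_a(x)=axa^{-1}$. This automorphism of $X$ commutes with $*$, because $a\bar a$ is central. It is also conjugation by an element $ag$ as in Proposition~\ref{prop:lattice}(a), so it preserves $\calO$. Thus $S/F^\times$ acts on $(\calO,*)$.

\section{A twisted moduli space}\label{sec:moduli}

Over $\Q$-schemes, consider tuples $(A,\lambda,\iota,\phi)$ where
\begin{itemize}
\item $A$ is an abelian scheme of dimension $[E:\Q]$;
\item $\lambda$ is a polarization whose degree is the index of $\Lambda$ in its $\psi$-dual;
\item $\iota\colon\calO\to\End(A)$ is a homomorphism carrying $*$ to the Rosati involution;
\item $\phi$ is a linear rigidification of $(A,\lambda)$ in the sense of Mumford \cite[\S7.2]{MFK}.
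\end{itemize}
A linear rigidification is a projective frame for the sections of a very ample line bundle canonically attached to $\lambda$. Over a field, one always exists. We use it in place of a level structure because it creates no new components and loses no real points.

The triples $(A,\lambda,\phi)$ are represented by a quasi-projective scheme \cite[Proposition 7.3]{MFK}. Adding $\iota$ gives a scheme $H$ finite over it. The scheme $H$ is a torsor under a projective linear group over the usual moduli stack of triples $(A,\lambda,\iota)$, which is smooth in characteristic zero; see \cite[\S5]{Kot} for the finiteness and the smoothness. So $H$ is smooth and quasi-projective over $\Q$.

The isomorphism class of $H_1(A(\C),\Z)$, with its Riemann form and its action of $\calO$, is locally constant on $H(\C)$. Let $H_0\subseteq H(\C)$ be the open and closed subset where it is that of $(\Lambda,\psi)$. This is the image of the space $P$ of pairs $(J',\phi)$, where $J'\in\calH$ and $\phi$ is a linear rigidification of $(V\otimes\R,J')/\Lambda$. The space $P$ is a bundle over $\calH$ with connected fibres, so $H_0$ is connected. The group
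\[
\Gamma=\{\gamma\in D^1:\gamma\Lambda=\Lambda\}
\]
acts on $P$ over $H_0$. Joining a point of $P$ to its translates shows that the monodromy group of $H_1(A(\C),\Z)$ over $H_0$ is $\Gamma$.

For $a\in S/F^\times$, define an automorphism of $H$ over $\Q$ by
\[
w_a(A,\lambda,\iota,\phi)=(A,\lambda,\iota\circ\theta_a,\phi).
\]

\begin{proposition}\label{prop:component}
The component $H_0$ is defined over $\Q$ and is preserved by every $w_a$.
\end{proposition}

\begin{proof}
We first show that a complex point of $H$ lies in $H_0$ if and only if it satisfies the following condition:
\begin{quote}
$(\star)$ there is an $\calO$-linear isomorphism from the adelic Tate module of $A$ to $\Lhat$ carrying the Weil pairing to a $\Zhat^\times$-multiple of $\psi$.
\end{quote}
Points of $H_0$ satisfy $(\star)$. Conversely, suppose that $(\star)$ holds, and let $\Lambda'=H_1(A(\C),\Z)$, with Riemann form $\psi'$. Since $X$ is simple, we may identify $\Lambda'\otimes\Q$ with $V$ as an $X$-module. Write $\psi'(x,y)=\psi(dx,y)$. Both forms induce the same involution on $X$, so $d\in D^\times$. Both are alternating, so $d^\dagger=d$ and $d\in F^\times$.

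As $D$ is totally indefinite, the Hasse--Schilling theorem \cite[\S14.7]{Voi} gives $h\in D^\times$ with $\nrd(h)=d$. Then $\psi'(x,y)=\psi(hx,hy)$. Changing the identification by $h$, we may assume that $\psi'=\psi$.

Now $(\star)$ provides $k\in\Dhat^\times$ with $k\Lhat'=\Lhat$ and $\nrd(k)\in\Zhat^\times$. By Proposition~\ref{prop:lattice}(a) with $a=1$, we may assume that $\nrd(k)=1$. Strong approximation for $D^1$ \cite[\S28.5]{Voi} gives $k=k_0\gamma$ with $k_0\Lhat=\Lhat$ and $\gamma\in D^1$. Then $\gamma\Lambda'=\Lambda$, so the point lies in $H_0$.

Condition $(\star)$ is invariant under $\Aut(\C)$, so $H_0$ is defined over $\Q$. For $a\in S$, take $k=ag$ as in Proposition~\ref{prop:lattice}(a) with $u=1$. Then $k$ preserves $\Lhat$ and $\psi$, and $kxk^{-1}=\theta_a(x)$ for $x\in\calO$. So $(\star)$ is also invariant under $w_a$.
\end{proof}

Fix a finite Galois extension $M$ of $\Q$, to be avoided. We choose a surjective homomorphism
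\[
\beta\colon\Gal_\Q\to S/F^\times
\]
that sends complex conjugation to $b$ and whose fixed field $\Q(\beta)$ is linearly disjoint from $M$. To construct it, take generators $s_i$ of $S/F^\times$, of orders $n_i$, and distinct primes $p_i\equiv1\pmod{2n_i}$. Multiply together surjective characters $(\Z/p_i\Z)^\times\to\langle s_i\rangle$, all of which are even. If $b\notin F$, multiply also by the quadratic character modulo a further prime congruent to $3$ modulo $4$, with values in $\langle b\rangle$. All these primes are chosen unramified in $M$.

Let $Y$ be the twist of $H_0$ by $\beta$. It is a smooth, geometrically connected variety over $\Q$, and for a field $K$ of characteristic zero,
\[
Y(K)=\{y\in H_0(K^\al):\sigma(y)=w_{\beta(\sigma)}(y)\text{ for all }\sigma\in\Gal_K\}.
\]
The $w_a$ do not change $(A,\lambda,\phi)$, so $Y$ carries a polarized abelian scheme. A point of $Y(K)$ amounts to a point of $H_0(K^\al)$ for which $(A,\lambda,\phi)$ is defined over $K$ and
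\begin{equation}\label{eq:action}
\sigma(\iota(x))=\iota\bigl(\beta(\sigma)x\beta(\sigma)^{-1}\bigr)\qquad(\sigma\in\Gal_K,\ x\in\calO).
\end{equation}

\begin{proposition}\label{prop:realpoint}
The set $Y(\R)$ is nonempty.
\end{proposition}

\begin{proof}
Let $A=(V\otimes\R,J)/\Lambda$, polarized by $\psi$. The involution $c=bj$ preserves $\Lambda$, anticommutes with $J$, and satisfies $\psi(cx,cy)=-\psi(x,y)$. It therefore defines a model of $(A,\lambda)$ over $\R$, and we choose $\phi$ over $\R$. Complex conjugation acts on $\calO\subseteq\End(A)$ by $x\mapsto cxc^{-1}=bxb^{-1}$. This is \eqref{eq:action} for $K=\R$.
\end{proof}

\section{Totally real points and modularity}\label{sec:existence}

We use two published results, in the following forms.

\begin{theorem}[{Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}}]\label{thm:MB}
Let $Y$ be a smooth, geometrically connected variety over $\Q$. For each $p$ in a finite set $T$ of places of $\Q$, let $\Omega_p\subseteq Y(\Q_p)$ be nonempty and open. Then there are a number field $K$ in which every $p\in T$ splits completely, and a point $y\in Y(K)$ that lies in $\Omega_p$ under every embedding $K\hookrightarrow\Q_p$ with $p\in T$.
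\end{theorem}

\begin{theorem}[{Barnet-Lamb--Gee--Geraghty--Taylor \cite[Theorem 5.4.1]{BLGGT}}]\label{thm:BLGGT}
Let $K$ be totally real and let $K_1\supseteq K$ be a finite Galois extension. Consider a weakly compatible system of two-dimensional representations of $\Gal_K$ that is irreducible, is totally odd, and has distinct Hodge--Tate weights. Then there is a finite totally real extension $K'\supseteq K$, linearly disjoint from $K_1$ over $K$, over which the system is attached to a regular algebraic cuspidal automorphic representation of $\GL_2$.
\end{theorem}

We first find a point of $Y$ with no extra endomorphisms, in a way that is stable under most field extensions.

\begin{proposition}\label{prop:generic}
There are a totally real field $K_0$, a point of $Y(K_0)$ with abelian variety $A$, and a finite Galois extension $K_1\supseteq K_0$ with the following properties. We have $\End(A^\al)_\Q=X$. If $K\supseteq K_0$ is finite and linearly disjoint from $K_1$ over $K_0$, then $K$ is linearly disjoint from $M\Q(\beta)$ over $\Q$, and $\End(A_K)_\Q=E$.
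\end{proposition}

\begin{proof}
Fix a prime $\ell$. Let $\Pi$ be the image of the \'etale fundamental group of $Y$ in
\[
\GL(\Lambda\otimes\Z_\ell)\times\Gal(M\Q(\beta)\,|\,\Q),
\]
where the first component is the action on the Tate module of the abelian scheme. The group $\Pi$ contains $\Gamma\times\{1\}$ and surjects onto the second factor. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Ser97}. Let $G$ be the finite Frattini quotient. A closed subgroup of $\Pi$ that surjects onto $G$ is all of $\Pi$.

Spread out the corresponding connected $G$-cover of $Y$ to a finite \'etale cover of a smooth model $\mathcal Y$ over some $\Z[1/n]$. By the Chebotarev theorem for schemes \cite{Ser65}, each conjugacy class $C\subseteq G$ is the Frobenius class of a set of closed points of positive Dirichlet density. The points with non-prime residue field have density zero, as do those above any one prime. So we can choose distinct primes $p_C$ and points of $\mathcal Y(\mathbb F_{p_C})$ with Frobenius class $C$. Let $\Omega_{p_C}\subseteq\mathcal Y(\Z_{p_C})$ be the set of lifts of the chosen point. It is open, and it is nonempty by smoothness.

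Apply Theorem~\ref{thm:MB} to these sets and to $\Omega_\infty=Y(\R)$, which is nonempty by Proposition~\ref{prop:realpoint}. We obtain a totally real field $K_0$ and a point of $Y(K_0)$ for which the image of $\Gal_{K_0}$ in $G$ meets every conjugacy class. No proper subgroup of a finite group does so, so the image is $G$.

Let $K_1$ be the fixed field of the kernel of $\Gal_{K_0}\to G$. If $K$ is linearly disjoint from $K_1$ over $K_0$, then $\Gal_K$ surjects onto $G$, hence onto $\Pi$. In particular $K$ is linearly disjoint from $M\Q(\beta)$.

Every endomorphism of $A^\al$ commutes with an open subgroup of the Galois image, hence with a subgroup of finite index in $\Gamma$. By the Borel density theorem, such a subgroup is Zariski dense in the $\Q$-group defined by $D^1$, so it spans $D$ over $\Q$. Therefore $\End(A^\al)_\Q=\End_D(V)=X$. Finally, $\beta(\Gal_K)=S/F^\times$. By \eqref{eq:action}, $\End(A_K)_\Q$ is the centralizer of $F(S)=E$ in $X$, which is $E$.
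\end{proof}

\begin{theorem}\label{thm:real}
There are a totally real field $K$, linearly disjoint from $M\Q(\beta)$, and a newform $f$ over $K$ without CM, with an attached abelian variety $A$ of dimension $[E:\Q]$, such that
\[
(F_f,S_f,D_f)=(F,S,D).
\]
The homomorphism of Proposition~\textup{\ref{prop:structure}(b)} is $\beta|_{\Gal_K}$. If $D$ is a division algebra, then $f$ can be chosen of level one.
\end{theorem}

\begin{proof}
Take $A$, $K_0$ and $K_1$ from Proposition~\ref{prop:generic}. We may replace $K_0$ by any totally real extension $K_0'$ linearly disjoint from $K_1$, replacing $K_1$ by $K_1K_0'$.

Suppose first that $D$ is a division algebra. Then $V$ is a simple $X$-module, so every nonzero left or right $X$-module has $\Q$-dimension at least $2\dim A$. After a finite extension, $A$ is semistable and $X$ acts on the rational character group of the toric part of each reduction. That space has dimension at most $\dim A$, so it is zero. Thus $A$ has potentially good reduction everywhere. By \cite[Lemma 4.1.2]{CHT}, prescribed finite Galois extensions of finitely many completions of $K_0$ are realized by a global Galois extension linearly disjoint from $K_1$. Apply this at the bad primes, with the trivial extension at the real places. In this case, then, we may assume that $A$ has good reduction everywhere over $K_0$.

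In all cases, the action of $E$ decomposes the Tate modules of $A$ into two-dimensional representations $\rho_\tau$, which form a weakly compatible system over $E$; see \cite[Chapter II]{Rib76} for the compatibility of the Frobenius polynomials. They are irreducible on every open subgroup, because $E$ is its own centralizer in $\End(A^\al)_\Q$. At each real place of $K_0$, complex conjugation on $H_1$ commutes with $E$ and exchanges the two Hodge types. Hence the $\rho_\tau$ are totally odd and have Hodge--Tate weights $0$ and $1$.

By Theorem~\ref{thm:BLGGT}, there is a totally real $K\supseteq K_0$, linearly disjoint from $K_1$, over which the system comes from a cuspidal newform $f$. The Hodge--Tate weights show that $f$ has parallel weight $2$. Irreducibility on open subgroups shows that $f$ has no CM.

The eigenvalues of $f$ lie in $E$. If two distinct embeddings $\tau,\tau'$ of $E$ agreed on them, then $\rho_\tau$ and $\rho_{\tau'}$ would be isomorphic on $\Gal_K$. By Faltings, this contradicts $\End(A_K)_\Q=E$. So $E_f=E$ and $A_K$ is attached to $f$. Proposition~\ref{prop:structure} and \eqref{eq:action} now identify the invariants of $f$ and the homomorphism $\beta$.

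If $A$ has good reduction everywhere, then $f$ has level one by local--global compatibility \cite{Car,Tay89}.
\end{proof}

\section{Base change to CM fields}\label{sec:basechange}

Over a CM field we can remove conditions (R1) and (R2). We adjoin to $S$ an extra square root that satisfies them, and then remove it by an imaginary quadratic base change. This halves the degree of the Hecke field and leaves $D$ unchanged. Cremona \cite{Cre} used such a base change for classical newforms with quadratic Hecke field and an inner twist.

\begin{theorem}\label{thm:CM}
Let $(F,S,D)$ be admissible, put $E=F(S)$, and let $M$ be a finite Galois extension of $\Q$. Then $(F,S,D)$ occurs over a CM field $K$ linearly disjoint from $M$, for a newform $f$ with an attached abelian variety $A$ such that $\End(A)_\Q\simeq D\otimes_FE$. If $D$ is a division algebra, then $f$ can be chosen of level one.
\end{theorem}

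\begin{proof}
By weak approximation, choose a totally positive $t\in F$ having odd valuation at each prime dividing $\disc D$, at each prime in $\Sigma(S)$, and at some prime unramified in $E$. Put $b=\sqrt t$ and $S'=S\cup bS$. Then $b\notin E$, and $(F,S',D)$ is admissible. Every prime that divides $\disc D$ or lies in $\Sigma(S')$ ramifies in $F(b)$. So $b$ satisfies (R1) and (R2) for this triple.

Apply Theorem~\ref{thm:real} to $(F,S',D)$. We obtain a homomorphism $\beta\colon\Gal_\Q\to S'/F^\times$, a totally real field $K^+$, and a newform $f'$ over $K^+$. Its abelian variety $A$ has dimension $2[E:\Q]$, and $X=\End(A^\al)_\Q$ has degree $2[E:F]$ over $F$.

The composite $\Gal_\Q\to S'/S$ is nontrivial on complex conjugation, so it cuts out an imaginary quadratic field $k$. Put $K=K^+k$, a CM field. The group $\Gal_{K^+}$ surjects onto $\Gal(M\,|\,\Q)\times S'/F^\times$. Hence $K$ is linearly disjoint from $M$, and $\beta(\Gal_K)=S/F^\times$. It follows that $\End(A_K)_\Q$ is the centralizer of $E$ in $X$. This is a quaternion algebra over $E$ that is Brauer equivalent to $X\otimes_FE$, so it is $D\otimes_FE$.

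Let $f$ be the base change of $f'$ to $K$ \cite{Lan}. It is cuspidal and has no CM, because the Galois representations of $f'$ are irreducible on open subgroups. It has level one if $f'$ does. By \eqref{eq:trdet} and $\beta(\Gal_K)=S/F^\times$, the Frobenius polynomials on $\Gal_K$ have coefficients in $E$. Since $E$ is the centre of $\End(A_K)_\Q$, distinct embeddings of $E$ give nonisomorphic representations by Faltings. So $E_f=E$, and $A_K$ is attached to $f$ with $r=2$. Its invariants are $(F,S,D)$ by Proposition~\ref{prop:structure}.
\end{proof}

Theorem~A follows: Propositions~\ref{prop:structure} and~\ref{prop:real} give necessity, while Theorems~\ref{thm:real} and~\ref{thm:CM} give sufficiency and part (c).

\section{Hecke fields, quaternion algebras, and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary B]
Let $E$ be totally real or CM, and put $F=E^+$. If $E=F$, take $S=F^\times$. Otherwise write $E=F(\sqrt{-d})$ with $d$ totally positive, and take $S=\langle F^\times,\sqrt{-d}\rangle$. In both cases $F(S)=E$.

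For (a), apply Theorem~A(b) to $(F,S,\M_2(F))$ with $b=1$. For (b), let $D$ be totally indefinite over a totally real field $F$. The triple $(F,S',D)$ built from $(F,F^\times,D)$ in the proof of Theorem~\ref{thm:CM} occurs over a totally real field.

For (c), sufficiency is Theorem~\ref{thm:CM} applied to $(E^+,S,D)$, with $S$ as in the first paragraph. Conversely, Proposition~\ref{prop:structure} gives $B\simeq D_f\otimes_{F_f}E$, and $D_f\otimes_{F_f}E^+$ is totally indefinite.
\end{proof}

Taking $E=\Q$, we see that every indefinite quaternion division algebra over $\Q$ is the endomorphism algebra of an abelian surface attached to a level one newform with rational eigenvalues over some CM field.

\begin{remark}
Suppose that $[E:F]=2$. If $E$ is totally real, as in \cite{BFGR,Rot}, then $S=\langle F^\times,\sqrt t\rangle$ with $E=F(\sqrt t)$, and (R2) holds automatically. So $(F,S,D)$ occurs over some totally real field exactly when $E$ splits $D$. If $E$ is CM, then $S\cap\R=F^\times$, and the triple occurs over some totally real field exactly when $D$ is split.
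\end{remark}

Condition (R2) is a real restriction once $[E:F]=4$. Take $F=\Q$ and $E=\Q(\sqrt2,\sqrt3)$. The only possible group is $S=\langle\Q^\times,\sqrt2,\sqrt3\rangle$, and $\Sigma(S)=\{2,3\}$. The prime $3$ is inert in $\Q(\sqrt2)$, so (R2) excludes $b=\sqrt2$ unless $3\mid\disc D$. Table~\ref{table:example} lists the possible values of $b^2$, modulo squares, for some discriminants.

\begin{table}[ht]
\begin{tabular}{l|cccccccc}
$\disc D$ & $6$ & $10$ & $14$ & $15$ & $22$ & $35$ & $55$ & $65$\\
\hline
(R1) & $2,3,6$ & $2,3$ & $3,6$ & $2,3$ & $2,6$ & $3$ & $2$ & $2$\\
(R1) and (R2) & $2,3,6$ & $3$ & $3,6$ & $2,3$ & $6$ & $3$ & none & none
\end{tabular}
\medskip
\caption{Possible values of $b^2$ for $E=\Q(\sqrt2,\sqrt3)$ and $F=\Q$}\label{table:example}
\end{table}

Thus the quaternion algebra of discriminant $55$ arises from a Hilbert newform with Hecke field $\Q(\sqrt2)$. It arises from no Hilbert newform with Hecke field $\Q(\sqrt2,\sqrt3)$, over any totally real field, although this larger field also splits it. By Theorem~A(a), the same combination does occur over a CM field.

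\end{document}
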